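# Optimal bounds on tree level π-π scattering in a confining theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree level π-π scattering is analysed using only the crossing, positivity and Regge properties expected of QCD at leading order in $1/N_c$. Let $M$ be the mass of the lightest exchanged meson. It is proved that the $O(E^4)$ coefficients of the chiral limit obey

$$-\frac{4\ln2-1}{8(1-\ln2)}\le\frac{M^2\alpha_1}{f_\pi^2}\le\frac12,\qquad 0\le\frac{M^2\alpha_2}{f_\pi^2}\le\frac1{4(1-\ln2)},$$

and that these ranges are exact. For $M^2\ge24m_\pi^2$, which includes the physical point, a single amplitude is shown to maximise every normalised Taylor coefficient at once. This gives optimal closed-form bounds on the scattering lengths $a_1^1$ and $a_2^0$, and on the flavour-ordered partial waves with $l\ge2$ at all energies below $M$.

## I. Introduction

Chiral symmetry fixes the π-π amplitude at $O(E^2)$. At $O(E^4)$ it leaves two coefficients, $\alpha_1$ and $\alpha_2$, undetermined even for massless pions, and chiral perturbation theory takes them from experiment [1].

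Roberts, Cahill, Sevior and Iannella [2] expressed these coefficients as quark loop integrals in the Global Colour-symmetry Model (GCM). With three fitted parameters they obtained five scattering lengths and the associated partial waves, at tree level and to $O(E^4)$. Later rainbow-ladder studies added the diagrams that generate meson exchange and evaluated them numerically [3]. Beyond the leading order, all such results depend on a model interaction.

One may instead ask which values any confining theory can produce. Tree level is the leading order in $1/N_c$ [4], at which the amplitude obeys dispersion relations with positive weights. The first positivity bounds [5] were much strengthened by crossing sum rules, or null constraints [6]. Albert and Rastelli [7] used these to bound the region allowed to $(\alpha_1,\alpha_2)$ by semidefinite programming. Fernandez et al. [8] studied its straight edges and corners analytically, and Bocchia and Vichi [9] approached it from inside. Bocchia and Guerrieri [10] extended the numerical bounds, and the study of extremal amplitudes, to massive pions.

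The largest $\alpha_2$ and the smallest $\alpha_1$ lie on the remaining side of the region. To our knowledge that side has been located only numerically, with finitely many constraints. The computations point to an amplitude with an infinite tower of spins at one mass [6–8].

Herein we prove that the tower is the exact extremum, and extend the result to the physical pion mass and to all orders in momentum. We also show that it fails for sufficiently heavy pions. The hypotheses and the tower are taken from the works above, and the idea of integrating sum rules over momentum transfer is from Ref. [11]. The new element is an explicit combination of sum rules that vanishes on the whole tower and is positive on every other state.

In Sec. II we state the hypotheses. In Sec. III we express the observables as spectral averages and derive the sum rules. The bounds are obtained in Sec. IV and summarised in Sec. V. The elementary inequalities on which they rest are proved in the appendix. No numerical optimisation is used.

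## II. Planar amplitude for pions

At leading order in $1/N_c$ the invariant amplitude is

$$A(s,t,u)=F(s,t)+F(s,u)-F(t,u),\qquad F(s,t)=F(t,s),\tag{1}$$

with $s+t+u=4m^2$ and $m=m_\pi$. The exchanged mesons have spin $J$ and squared mass $z\ge M^2>4m^2$. Their squared couplings define a finite positive measure, whose integral we denote by $\langle\cdots\rangle$. We write

$$\lambda=\frac{4m^2}{M^2},\qquad x=\frac1{z-4m^2},\qquad \tau=J(J+1)x,\qquad \psi(s)=\frac{sz}{z-s}.$$

We assume that $F$ is analytic for $|s|,|t|<M^2$ and satisfies

$$F(s,t)=F(0,t)+\langle\psi(s)P_J(1+2xt)\rangle\quad\text{for small }t\le0,\tag{2}$$

$$F(s,t)=\text{const}+\langle(-1)^J[\psi(s)+\psi(t)]\rangle\quad\text{for }u=0.\tag{3}$$

These are the once-subtracted dispersion relations used in Refs. [7,8,10]. They express unitarity, the absence of isospin-two mesons and a Regge intercept below one. We call such an amplitude *admissible*, and "optimal" always refers to this class.

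Expand $F=\sum F_{kl}s^kt^l$. Equation (2) gives

$$F_{kl}=\big\langle z^{1-k}(2x)^lP_J^{(l)}(1)/l!\big\rangle\ge0,\qquad k\ge1.\tag{4}$$

To justify the differentiation at $t=0^-$, note that $|P_J^{(l)}|\le P_J^{(l)}(1)$ on $[-1,1]$. Fatou's lemma then shows inductively that each average is finite, and dominated convergence identifies it with $F_{kl}$. Since all terms are positive the series can be resummed, so Eq. (2) holds throughout $|s|,|t|<M^2$.

In particular,

$$\gamma\equiv F_{10}=\langle1\rangle,\qquad F_{20}=\langle1/z\rangle,\qquad F_{11}=\langle\tau\rangle.$$

Crossing gives $F(0,t)=F_{00}+\langle\psi(t)\rangle$. It also gives $F_{1l}=F_{l1}$, which sums to

$$\langle P_J(1+2xt)\rangle=\langle1+\tau\psi(t)\rangle,\qquad|t|<M^2.\tag{5}$$

## III. π-π scattering at tree level

### A. The amplitude at $O(E^4)$

For $m=0$, in the notation of Ref. [2],

$$A=\frac s{f_\pi^2}+\frac{2\alpha_1s^2+\alpha_2(t^2+u^2)}{f_\pi^4}+\dots$$

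Comparison with Eq. (1) yields

$$\gamma=\frac1{2f_\pi^2},\qquad\alpha_1=f_\pi^4\left(F_{20}-\tfrac34F_{11}\right),\qquad\alpha_2=\tfrac12f_\pi^4F_{11}.\tag{6}$$

### B. Partial wave amplitudes

The isospin amplitudes are

$$T^0=3F(s,t)+3F(s,u)-F(t,u),\qquad T^1=2F(s,t)-2F(s,u),\qquad T^2=2F(t,u).$$

Put $\sigma=s-4m^2$ and $t=-\sigma(1-y)/2$, and define

$$T_l^I=\frac1{64\pi}\int_{-1}^1dy\,P_l(y)T^I,\qquad W_l=\frac12\int_{-1}^1dy\,P_l(y)F(s,t).$$

Then $T_l^1=W_l/8\pi$ for odd $l$, and $2T_l^0+T_l^2=3W_l/8\pi$ for even $l$.

Interchange $s$ and $t$ in Eq. (2) and use Rodrigues' formula. For $l\ge1$ and $4m^2<s<M^2$ this gives the Froissart–Gribov form

$$W_l(s)=\langle h_l(z)P_J(1+2xs)\rangle,\qquad h_l(z)=\sigma^lz^2\int_0^1dw\,\frac{w^l(1-w)^l}{(z+\sigma w)^{l+1}}>0.\tag{7}$$

For $l\ge2$ and $z>\sigma$, the kernel $h_l$ decreases with $z$. Indeed,

$$h_l'(z)=\sigma^lz\int_0^1dw\,w^l(1-w)^l\,\frac{2\sigma w-(l-1)z}{(z+\sigma w)^{l+2}}.$$

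The numerator of the fraction increases with $w$ and has negative mean in the weight $w^l(1-w)^l$. The factor $(z+\sigma w)^{-l-2}$ is positive and decreasing. Chebyshev's integral inequality therefore gives $h_l'<0$.

Near threshold, $T_l^I=(\sigma/4m^2)^l\,[a_l^I+b_l^I\sigma/4m^2+\dots]$. With $\hat P=P_J(1+8m^2x)\ge1$ one finds

$$\beta\equiv-b_0^2=\frac{m^2\gamma}{4\pi},\qquad2a_0^0-5a_0^2=\frac{3m^2}{2\pi}\langle zx\rangle,\qquad a_1^1=\frac{m^2}{12\pi}\langle\hat P\rangle,$$

$$a_2^0=\frac{m^4}{60\pi}\left[\Big\langle\frac{6\hat P-2}z\Big\rangle+F_{11}\right],\qquad a_2^2=\frac{m^4}{30\pi}\,[2F_{20}-F_{11}].\tag{8}$$

No chiral expansion has been made in Eqs. (7) and (8).

### C. Crossing sum rules

In the derivations we use units in which $M^2-4m^2=1$, so that $0<x\le1$. Define

$$\mu=4m^2,\qquad z_0=M^2=1+\mu,\qquad\epsilon=1-x,\qquad d_v=1+(\mu+v)x.$$

Let $\theta_J=1$ for odd $J$ and $\theta_J=0$ for even $J$. For $0<v<1$, Eq. (5) at $t=-v$ states that $\langle U(v)\rangle=0$, where

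$$U(v)=1-P_J(1-2xv)-\tau v\,d_0/d_v.\tag{9}$$

Next compute $F(\mu+v,-v)-F(\mu,0)$ from both Eq. (2) and Eq. (3), using

$$\psi(\mu+v)+\psi(-v)-\psi(\mu)=\psi(\mu+v)\,\frac{xv(2+\mu x)}{d_v}.$$

Equality of the two results states that $\langle V(v)\rangle=0$, where

$$V(v)=\frac{d_0}{1-xv}\left[1-P_J(1-2xv)-\frac{2\theta_Jxv(2+\mu x)}{d_v}\right].\tag{10}$$

Since $0\le1-P_J(1-2xv)\le\tau v$, we may divide by $v$ and let $v\to0$. This gives $\langle Y\rangle=0$, where

$$Y=d_0\tau-2\theta_Jx(2+\mu x).\tag{11}$$

One combination of the three vanishes at $z=M^2$ for every spin:

$$U(v)+\frac{vY}{z_0+v}-\frac{1-v}{z_0}V(v)=\frac{\mu+v}{z_0}\,\epsilon\,[R_J-c_\mu\tau-\theta_JO_\mu],\tag{12}$$

$$R_J=\frac{1-P_J(1-2xv)}{1-xv},\qquad c_\mu=\frac{z_0vd_0}{(z_0+v)d_v},\qquad O_\mu=\frac{2v^2x(2+\mu x)(1+z_0x)}{(z_0+v)(1-xv)d_v}.$$

To verify this, collect the coefficients of $1-P_J$, $\tau$ and $\theta_J$, and use

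$$z_0(1-xv)-(1-v)d_0=z_0+v-d_v=(\mu+v)\epsilon,$$

$$z_0(1-xv)d_v-(1-v)(z_0+v)d_0=v(\mu+v)(1+z_0x)\epsilon.$$

From now on $R_J$, $c_\mu$ and $O_\mu$ are evaluated at $v=2/3$.

We also integrate Eq. (9) over $v$. Define

$$\Gamma=\left[1-\frac{\ln(2-\lambda)}{1-\lambda}\right]^{-1},\qquad C_\mu=\frac\Gamma{z_0}=\left[\int_0^1\frac{z_0v\,dv}{z_0+v}\right]^{-1},\qquad N_\mu=\int_0^1\frac{v^2\,dv}{(z_0+v)d_v}.\tag{13}$$

Then

$$C_\mu-\tau-C_\mu\int_0^1U\,dv=C_\mu(I_J+\epsilon N_\mu\tau),\qquad I_J=\int_0^1P_J(1-2xv)\,dv.$$

Here $I_0=1$. For $J\ge1$, Legendre's equation gives

$$I_J=\epsilon\,p_J(x),\qquad p_J(x)=P_J'(1-2x)/P_J'(1),\qquad|p_J|\le1.$$

Adding a multiple of Eq. (12), we obtain for every constant $\kappa$

$$\langle C_\mu-\tau\rangle=\langle\Phi_\kappa\rangle,\qquad\Phi_\kappa=C_\mu I_J+\epsilon\left[C_\mu N_\mu\tau+\kappa(R_J-c_\mu\tau-\theta_JO_\mu)\right].\tag{14}$$

The term in $\kappa$ is needed because $\Phi_0$ is negative for spin-two states just above $M$.

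## IV. Evaluation of the bounds

Let $\psi_0$ denote $\psi$ at $z=M^2$. The tower amplitude is

$$F_*(s,t)=F_{00}+\gamma\left[\psi_0(s)+\psi_0(t)+\frac\Gamma{M^2}\psi_0(s)\psi_0(t)\right].\tag{15}$$

It is bounded at infinity for fixed $t$ or $u$, so it obeys Eqs. (2) and (3). Its weights are the Legendre coefficients of $\gamma[1+\Gamma\psi_0(t)/M^2]$. The $J=0$ weight vanishes by the definition of $\Gamma$, and the others are positive because $h_J>0$. Hence $F_*$ is admissible. So is a single scalar exchange, $F_{00}+\gamma[\psi(s)+\psi(t)]$, for any $z\ge M^2$.

Put $C=C_0=1/(1-\ln2)=3.25889\ldots$ and $\omega(x)=0.229/(1+0.84x)$. The appendix proves that, for all $J\ge1$ and $0\le x\le1$,

$$g_J\equiv Cp_J-\tfrac43+\omega\tau+R_J-\theta_JO_0>0.\tag{16}$$

It also proves that, for $0\le\mu\le1/5$ (equivalently $\lambda\le1/6$),

$$CN_\mu+\lambda\ge c_\mu+\omega,\qquad(C+\tfrac43)N_\mu\ge c_\mu+\omega,\qquad O_\mu\le O_0.\tag{17}$$

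### A. Chiral limit

Take $\mu=0$ and $\kappa=1$. For $J\ge1$,

$$\Phi_1-\tfrac43\epsilon=\epsilon\,[g_J+(CN_0-c_0-\omega)\tau]\ge0.$$

For $J=0$ the left side is $C-\frac43\epsilon>0$. Equation (14) therefore gives

$$F_{11}-\tfrac43F_{20}\le(C-\tfrac43)\,\gamma/M^2.\tag{18}$$

Combining this with Eq. (6) and the elementary bounds $F_{11}\ge0$ and $F_{20}\le\gamma/M^2$, we arrive at

$$\boxed{-\frac{3C-4}8\le\frac{M^2\alpha_1}{f_\pi^2}\le\frac12,\qquad0\le\frac{M^2\alpha_2}{f_\pi^2}\le\frac C4.}\tag{19}$$

The tower attains the two endpoints containing $C$, which are $-0.7221$ and $0.8147$. A scalar of mass $M$ attains the other two.

Equation (11) gives the known inequality $F_{11}\le4F_{20}$, i.e. $\alpha_1+\alpha_2\ge0$ [5,7]. The combination that determines $a_2^2$ thus obeys $M^2(2\alpha_1+\alpha_2)/f_\pi^2\ge-0.7221$. The tower has $-0.6294$, and we have not closed this gap.

### B. Massive pion

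Let $M^2\ge24m^2$, so that $\mu\le1/5$. Choose $\kappa=C_\mu/(C+\frac43)$. For $J=0$, $\Phi_\kappa=C_\mu>0$. For $J\ge1$,

$$\Phi_\kappa=\kappa\epsilon\left\{g_J+\tfrac43(1+p_J)+\left[(C+\tfrac43)N_\mu-c_\mu-\omega\right]\tau+\theta_J(O_0-O_\mu)\right\},$$

and the braces are strictly positive by Eqs. (16) and (17). Hence $F_{11}\le\gamma\Gamma/M^2$.

Equality requires all the weight to lie at $z=M^2$. Equation (5) then fixes the residue, so that $F=F_*$. The extremal amplitude is therefore unique up to $F_{00}$.

Equation (4) and crossing give $F_{kl}\le M^{2-2k}F_{1l}=M^{2-2k}F_{l1}\le M^{4-2k-2l}F_{11}$. It follows that

$$\boxed{0\le F_{kl}\le\frac{\gamma\,\Gamma}{M^{2(k+l-1)}}\qquad(k,l\ge1).}\tag{20}$$

The tower saturates all these upper bounds, as well as $F_{k0}\le\gamma M^{2-2k}$.

**Partial waves.** Summing Eq. (20) with $k=1$ gives

$$\gamma\le\langle P_J(1+2xs)\rangle\le\gamma\left[1+\frac{\Gamma s}{M^2-s}\right],\qquad0\le s<M^2.\tag{21}$$

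Since $h_l$ is decreasing, Eq. (7) yields, for $l\ge2$ and $4m^2<s<M^2$,

$$\boxed{0\le W_l(s)\le\gamma\,h_l(M^2)\left[1+\frac{\Gamma s}{M^2-s}\right].}\tag{22}$$

The tower attains the upper bound at every energy. This is the optimal bound on $2T_2^0+T_2^2$, on $T_3^1$, and on the higher waves of the same kind.

For the P-wave, $h_1$ increases towards $\sigma/6$, so

$$\gamma h_1(M^2)\le8\pi T_1^1(s)\le\frac{\gamma\sigma}6\left[1+\frac{\Gamma s}{M^2-s}\right].$$

The lower bound is optimal. We claim optimality of the upper bound only at threshold.

**A relation between scattering lengths.** By Eqs. (5) and (8),

$$\frac{18a_1^1}{2a_0^0-5a_0^2}=\frac{\langle1+\mu d_0\tau\rangle}{\langle d_0\rangle}.$$

Using $d_0=z_0-\mu\epsilon$ and setting $\rho=(1-\lambda)^2+\lambda C_\mu$, one has

$$[1+\lambda(\Gamma-1)]d_0-(1+\mu d_0\tau)=\mu z_0\,[C_\mu-\tau-\rho\epsilon+\lambda\epsilon\tau].$$

Apply Eq. (14) with $\kappa=C_\mu/C\le1$. Under the average, the last bracket becomes $C_\mu-\rho\epsilon>0$ for $J=0$. For $J\ge1$ it becomes

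$$\epsilon\left\{\kappa g_J+(\tfrac43\kappa-\rho)+[\kappa(CN_\mu-c_\mu-\omega)+\lambda]\tau+\kappa\theta_J(O_0-O_\mu)\right\}.$$

Since $C_\mu\ge C_{1/5}>3$ and $\lambda\le1/6$,

$$\tfrac43\kappa-\rho>3(0.409-\lambda)-(1-\lambda)^2>0.$$

The other terms are nonnegative by Eqs. (16) and (17). Therefore

$$\boxed{1-\lambda\le\frac{18a_1^1}{2a_0^0-5a_0^2}\le1+\lambda(\Gamma-1),}\tag{23}$$

where the lower bound follows from $d_0\le z_0$.

Table I collects this result and those that follow from Eqs. (8), (20) and (21).

**Table I.** Optimal ranges for $M^2\ge24m^2$, with $\Lambda=1+\Gamma\lambda/(1-\lambda)$. The tower attains every upper limit. A scalar with $z=M^2$ or $z\to\infty$ gives every lower limit. The last column uses $m=0.1385$ GeV and $M=0.775$ GeV, for which $\lambda=0.128$ and $\Gamma=3.559$.

| Quantity | Lower | Upper | Upper, evaluated |
|---|---|---|---|
| $3a_1^1/\beta$ | $1$ | $\Lambda$ | 1.521 |
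| $18a_1^1/(2a_0^0-5a_0^2)$ | $1-\lambda$ | $1+\lambda(\Gamma-1)$ | 1.327 |
| $60a_2^0/(\lambda\beta)$ | $0$ | $6\Lambda+\Gamma-2$ | 10.69 |
| $20(a_2^0-a_2^2)/(\lambda\beta)$ | $0$ | $2\Lambda+\Gamma-2$ | 4.60 |

### C. Heavy pion

Some restriction on $m/M$ is necessary. To show this we use a two-mass amplitude, of a type considered for massless pions in Refs. [7,8]. Let $\psi_1$ denote $\psi$ at $z_1=z_0+\frac12$, and take

$$F=\psi_0(s)\psi_1(t)+\psi_1(s)\psi_0(t)-D\,\psi_1(s)\psi_1(t)+\sum_{i=0,1}\gamma_i[\psi_i(s)+\psi_i(t)].$$

Choose $\gamma_0$ and $\gamma_1$ to remove $J=0$ at both poles, and $D$ to remove $J=1$ at $z_1$.

Now let $z_0\to\infty$, i.e. $\lambda\to1$, and put $\delta=1/z_0-1/z_1$. Then $\psi_0(t)-\psi_1(t)=\delta t^2[1+O(1/z_0)]$ for bounded $t$. Up to terms $O(\delta/z_0)$,

$$D=1-\tfrac32\delta,\qquad\gamma_0=1/C_\mu+\tfrac13\delta,\qquad\gamma_1=\tfrac38\delta.$$

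The $J\ge1$ weights at $z_0$ are positive. The $J\ge2$ weights at $z_1$ are proportional to $h_J(z_0)-Dh_J(z_1)$ with $\sigma=3/2$. They are positive because $D<1$ and $h_J$ decreases, so the amplitude is admissible.

Since $F_{11}=2-D$, $\gamma=\gamma_0+\gamma_1$ and $C_\mu=2+O(1/z_0)$,

$$F_{11}-C_\mu\gamma=\delta\left[\tfrac1{12}+O(1/z_0)\right]>0.$$

Thus Eq. (20) is false when $\lambda$ is close to one.

### D. Comparison with the quark model

For illustration take the current algebra value $\beta=m^2/(8\pi f_\pi^2)=0.088$, with $f_\pi=0.093$ GeV. The upper limits of Table I are then $0.045$ for $a_1^1$ and $0.0020$ for $a_2^0$. The data fitted in Ref. [2], $0.038$ and $0.0017$, lie about 15% below them.

A truncated quark loop need not be admissible, so the bounds also test such models. Read as chiral limit values, the finite size pion results of Ref. [2] are $\alpha_1=-0.0061$ and $\alpha_2=0.0052$. They already violate the older condition $\alpha_1+\alpha_2\ge0$.

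The point meson limit, $\alpha_2=-2\alpha_1=1/(16\pi^2)$, satisfies that condition. By Eq. (19), it can belong to an admissible amplitude only if there is a meson with $M\le2\pi\sqrt C\,f_\pi\simeq1.05$ GeV.

## V. Summary and conclusions

We have determined the exact ranges of $\alpha_1$ and $\alpha_2$ allowed by the planar dispersion relations. For $M^2\ge24m_\pi^2$ we have also obtained optimal bounds on every nonconstant Taylor coefficient, on the threshold parameters of Table I, and on the partial waves $W_l$ with $l\ge2$ up to the first resonance. These results involve neither a model interaction nor a derivative expansion. Because the bounds are attained, no further crossing constraints on this amplitude can improve them.

The results hold at leading order in $1/N_c$ and omit pion loops. The tower is not expected to describe QCD, and additional input, such as a Regge spectrum [9] or higher-point amplitudes [12], can narrow the ranges. We have not determined the exact minimum of $a_2^2$, the full boundary in the $(\alpha_1,\alpha_2)$ plane, or the pion mass at which the tower ceases to be extremal.

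## Appendix: Positivity of $\Phi_\kappa$

### 1. Proof of Eq. (17)

Let $n_k=\int_0^1v^k\,dv/(z_0+v)$. Jensen's inequality gives

$$N_\mu\ge\frac{n_2}{1+(\mu+n_3/n_2)x}.$$

**First inequality, $\mu=0$.** Here $n_2=\ln2-\frac12$ and $n_3=\frac56-\ln2$, so $CN_0\ge0.6294/(1+0.726x)$. With $c_0=0.4/(1+2x/3)$,

$$CN_0-c_0\ge\frac{0.2294+0.1292x}{(1+0.726x)(1+2x/3)}\ge\omega.$$

The last step holds because cross-multiplication leaves at least $0.0004+0.0029x-0.0024x^2>0$.

**First inequality, $\mu>0$.** We have $N_\mu\ge N_0/[z_0(1+\mu x)]\ge N_0[1-\lambda(1+x)]$. Since $(1+x)N_0$ increases with $x$,

$$C(N_0-N_\mu)\le2\lambda C\left(\tfrac32-2\ln2\right)<0.742\lambda.$$

Put $r=2x/(3+2x)\le0.4$. Then $c_0=0.4(1-r)$ and $c_0/c_\mu\ge(1-0.4\lambda)(1-r\lambda)$, whence

$$c_\mu-c_0\le\frac{0.4(1-r)(0.4+r)\lambda}{(1-0.4\lambda)^2}<0.226\lambda.$$

The two losses total less than $\lambda$.

**Second inequality.** $N_\mu$ decreases and $c_\mu$ increases with $\mu$, so it suffices to take $\mu=1/5$. Then $n_2=1.44\ln\frac{11}6-0.7$ and $n_3=\frac13-1.2n_2$, and $c_\mu=\frac37(1+x/5)/(1+13x/15)$. Hence

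$$(1+0.929x)(C+\tfrac43)N_\mu>0.793,\qquad(1+0.929x)(c_\mu+\omega)<0.532+0.241.$$

**Third inequality.** Both factors in

$$\frac{O_\mu}{O_0}=\frac{1+\mu x/2}{1+3\mu/5}\cdot\frac{1+\mu x/(1+x)}{1+\mu x/(1+2x/3)}$$

are at most one.

### 2. Proof of Eq. (16) for $J\le4$

Put $w=2x/3$. The function $x\omega$ is increasing and concave, and

$$O_0=\frac{48x(1+x)}{5(9-4x^2)}$$

is convex. For odd $J$,

$$R_J-O_0=\frac{12}5-\frac6{5(3+2x)}-\frac{1+P_J(1-2w)}{1-w}.\tag{A1}$$

**$J=1$.** Equation (A1) gives $g_1\ge C-\frac43$.

**$J=2$.** The function $g_2=C(1-2x)-\frac43+6x\omega+4x$ is concave, with $g_2(0)>1.9$ and $g_2(1)>0.15$.

**$J=3$.** Here

$$g_3=C(1-5x+5x^2)-\frac{14}{15}-\frac6{5(3+2x)}+\frac{20x}3-\frac{80x^2}9+12x\omega.$$

One finds $g_3(\frac12)>0.03$ and $|g_3'(\frac12)|<0.71$. On $[0,1]$, $g_3''>14.81-0.36-4.62>9.8$. Hence $g_3>0.03-0.71^2/19.6>0$.

**$J=4$.** Use $p_4=1-9x+21x^2-14x^3$, $R_4=20w-70w^2+70w^3$ and $\omega>0.124$. Then

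$$g_4\ge1.92-13.6x+37.3x^2-24.9x^3.$$

For $x\le\frac12$ this cubic is at least $1.92-13.6x+24.85x^2$, which has no real zero. On $[\frac12,1]$ it is concave and positive at both ends.

### 3. Proof of Eq. (16) for $J\ge5$

We use two classical properties of $P_n^{(1,1)}(y)/P_n^{(1,1)}(1)$, which is $p_{n+1}$ at $y=1-2x$ [13]:

- The moduli of its local extrema decrease towards $y=0$ (Sonine).
- The modulus of the extremum nearest to $y=1$ decreases with $n$ (Szász).

Now $p_5=(21y^4-14y^2+1)/8$ has minimum $-\frac16$, and its outer zeros have $|y|>0.76$. By interlacing, the outer zeros move outwards as $J$ grows. Hence, for $J\ge5$,

$$p_J\ge-\tfrac16\quad\text{if }x\le0.88\text{ or }J\text{ is odd}.\tag{A2}$$

In these cases $Cp_J-\frac43>-1.877$.

Next, $p_J={}_2F_1(1-J,J+2;2;x)$ and $|p_J'''|\le|p_J'''(0)|$, so $p_J$ is bounded below by its cubic Taylor polynomial. That polynomial equals

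$$q(\tau)+x\left(1-\tfrac23\tau+\tfrac5{36}\tau^2\right)+x^2\left(1-\tfrac34\tau\right)+x^3,\qquad q(\tau)=1-\frac\tau2+\frac{\tau^2}{12}-\frac{\tau^3}{144}.$$

Since $x\le\tau/30$, the terms after $q$ are at least $x[1-\frac23\tau+(\frac5{36}-\frac1{40})\tau^2]\ge0$. Thus $p_J\ge q(\tau)$.

Finally,

$$R_J\ge1-P_J(1-2w)=J(J+1)\int_0^wp_J(x')\,dx'\ge0.$$

The function $S(\xi)=\int_0^\xi q$ is concave, and $S(4)=\frac43$. Using $q$ on the first part of the integral and Eq. (A2) on the rest gives

$$R_J\ge S(2\tau/3)\quad(\tau\le6),\qquad R_J\ge2-\tau/9\quad(\tau\ge6).\tag{A3}$$

The following five cases cover all $x$ and all $J\ge5$.

**(a) $\tau\le6$.** Then $x\le\frac15$, $\omega>0.196$ and $O_0\le1.31x\le0.044\tau$, so $\omega\tau-O_0\ge0.152\tau$. For $\tau\le4$,

$$g_J\ge Cq(\tau)-\tfrac43+0.152\tau+S(2\tau/3).$$

The derivative of the right side is at most $-0.81+0.321\tau-0.043\tau^2<0$, and its value at $\tau=4$ exceeds $0.2$.

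For $4\le\tau\le6$, concavity gives $S(2\tau/3)>1.32$. Hence $g_J>-1.877+0.608+1.32>0$.

**(b) $\tau\ge6$ and $x\le\frac38$.** Here $\omega>0.174$, $\tau\ge30x$ and $O_0\le1.57x$. Therefore

$$g_J\ge0.123+(\omega-\tfrac19)\tau-O_0\ge0.123+(1.88-1.57)x>0.$$

**(c) $x\ge\frac38$ and even $J\ge6$.** For $x\le0.88$, $g_J\ge-1.877+42x\omega>0.8$. For $x\ge0.88$, $g_J\ge-C-\frac43+42x\omega>0.2$.

**(d) $x\ge\frac38$ and odd $J\ge7$.** We have $g_J\ge-1.877+56x\omega-O_0$. The right side is concave and exceeds $1$ at $x=\frac38$ and at $x=1$.

**(e) $x\ge\frac38$ and $J=5$.** For $x\le\frac34$, the argument $y=1-2w$ lies in $[0,\frac12]$. There $P_5(y)\le y(15-54y^2)/8<0.4$, so $R_5\ge0.8$ and

$$g_5\ge-1.077+30x\omega-O_0.$$

The right side is concave and exceeds $0.2$ at $x=\frac38$ and at $x=\frac34$.

For $x\ge\frac34$, $y$ lies in $[-\frac13,0]$, where $P_5\le0$. Equation (A1) gives $R_5-O_0>-0.867$, so $g_5>-1.877+3.16-0.867>0$.

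This completes the proof of Eq. (16).
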